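\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{claim}{Claim}
\newtheorem*{Baer}{Baer's criterion}
\newtheorem*{Rigidity}{Local rigidity}
\newtheorem*{BigCM}{Big Cohen--Macaulay modules}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\injdim}{\operatorname{inj\,dim}}
\newcommand{\RHom}{\operatorname{{\mathbf R}Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\width}{\operatorname{width}}
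\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[The residue field test for injective dimension]{The scope of the
  residue field test\\ for injective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  The residue fields $k(\fp)$ of a commutative ring $R$ are shown to
  detect the injective dimension of $R$-complexes if and only if every
  nonzero $R$-module has an associated prime, that is, if and only if
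  $R$ has Gabriel dimension. Over such a ring a module $M$ is injective
  as soon as $\Ext^i_R(k(\fp),M)$ vanishes for every prime ideal $\fp$
  and $1\le i\le 1+\height\fp$, and this range is optimal. For each
  noetherian ring, of finite Krull dimension or not, we determine all
  the sets of primes and degrees that suffice for the test.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring, and write $k(\fp)$ for its residue field
at a prime ideal~$\fp$. Baer's criterion bounds the injective dimension
of an $R$-complex $M$ by vanishing of Ext against all cyclic modules.
If $R$ is noetherian, then the residue fields can take their place:
each of the next conditions implies $\injdim_RM\le d$.
\begin{itemize}
\item $\Ext^i_R(k(\fp),M)=0$ for all $\fp$ and all $i>d$.
\item $\Ext^{d+1}_R(k(\fp),M)=0$ for all $\fp$, and
  $d+1\ge\dim R+\sup\hh^*(M)$.
\end{itemize}
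The first test is due to Christensen and Iyengar
\cite[Theorem~1.1]{CI}. The second is due to Christensen, Ferraro, and
Thompson \cite[Theorem~3.1]{CFT}, who lowered a bound of Christensen,
Iyengar, and Marley \cite[Theorem~5.7]{CIM}. The first involves
infinitely many degrees at each prime, and the second does not apply
when $d$ is small or $\dim R$ is infinite. We determine exactly for
which rings the first test is valid and, over a noetherian ring,
exactly which degrees it needs.

\begin{theorem}
  \label{thm:rings}
  For a commutative ring $R$ the following conditions are equivalent.
  \begin{enumerate}[\quad\rm(i)]
  \item Every nonzero $R$-module has an associated prime ideal.
  \item For every $R$-complex $M$ and every integer $d$, vanishing of
    $\Ext^i_R(k(\fp),M)$ for all prime ideals $\fp$ and all $i>d$
    implies $\injdim_RM\le d$.
  \item The implication in {\rm(ii)} holds for $d=0$ and all complexes
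    $0\to I^0\to I^1\to 0$ of injective $R$-modules.
  \end{enumerate}
  When they hold, an $R$-complex $M$ with $\hh^i(M)=0$ for $i>d$ has
  injective dimension at most $d$ provided that
  \begin{equation*}
    \Ext^i_R(k(\fp),M)=0\quad\text{for all prime ideals $\fp$ and }
    d<i\le d+1+\height\fp\:.
  \end{equation*}
\end{theorem}

Here a prime ideal $\fp$ is associated to a module if $R/\fp$ embeds in
it. Condition (i) says that $R$ has Gabriel dimension; see
Remark~\ref{rmk:gabriel}. Besides noetherian rings, this class contains
semi-artinian rings and strongly discrete valuation domains. Balchin,
G\'omez, and Stevenson \cite[Theorem~2.1]{BGS} prove that over these
rings the residue fields detect acyclicity, which is the limiting case
$d=-\infty$ of (ii). That weaker property does not characterize the
class, by an example of \v{S}\v{t}ov\'{\i}\v{c}ek and Tecklenburg
\cite{ST}.

No degree can be removed from the range in Theorem~\ref{thm:rings},
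even if all other degrees are tested; see Example~\ref{ex:top}. Over a
noetherian ring fewer degrees are needed.

\begin{theorem}
  \label{thm:degrees}
  Let $R$ be a commutative noetherian ring, and let $d$ and $s$ be
  integers. For each prime ideal $\fp$ let $T_\fp$ be a set of integers
  larger than $d$. The following conditions are equivalent.
  \begin{enumerate}[\quad\rm(i)]
  \item Every $R$-complex $M$ with $\hh^i(M)=0$ for $i>s$ and
    \begin{equation*}
      \Ext^i_R(k(\fp),M)=0\quad\text{for all prime ideals $\fp$ and
        all $i\in T_\fp$}
    \end{equation*}
    has injective dimension at most $d$.
  \item For every prime ideal $\fp$, the set $T_\fp$ contains all $i$
    with $d<i\le s+\depth R_\fp$ and, if $R_\fp$ is not regular, at
    least one integer $n\ge s+\dim R_\fp$.
  \end{enumerate}
  If $s=0\le d$, then it makes no difference to restrict {\rm(i)} to
  $R$-modules.
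\end{theorem}

In particular, a module $M$ over a noetherian ring is injective if
$\Ext^i_R(k(\fp),M)$ vanishes, for each $\fp$, in the degrees
$1\le i\le\depth R_\fp$ and $i=\max\{1,\height\fp\}$. The test from
\cite{CFT} is the case $T_\fp=\{d+1\}$; see Remark~\ref{rmk:single}.

The two theorems are proved in Sections~\ref{se:rings} and
\ref{se:degrees}. Section~\ref{se:applications} applies the first one
to faithfully flat descent and to a question from \cite{BGS}.
Section~\ref{se:modules} explains why conditions (ii) and (iii) in
Theorem~\ref{thm:rings} are phrased for complexes. The test for modules
alone characterizes Gabriel dimension among reduced rings and among
rings with the ascending chain condition on primes, but not among all
rings.

\section{Proof of Theorem~\ref{thm:rings}}
\label{se:rings}

Complexes are graded cohomologically. For an $R$-module $X$ and an
$R$-complex $M$ one has $\Ext^i_R(X,M)=\hh^i(\Hom_R(X,I))$, where $I$
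is a semi-injective resolution of~$M$. We use the next result, for
which see \cite[Theorem~2.4.I]{AF}.

\begin{Baer}
  For a commutative ring $R$, an $R$-complex $M$, and an integer $d$,
  each of the following conditions is equivalent to $\injdim_RM\le d$.
  \begin{itemize}
  \item $\Ext^i_R(X,M)=0$ for all $R$-modules $X$ and all $i>d$.
  \item $\Ext^{d+1}_R(X,M)=0$ for all $R$-modules $X$, and
    $\hh^i(M)=0$ for all $i>d$.
  \end{itemize}
\end{Baer}

In Claims~\ref{cl:acc}--\ref{cl:window} we assume that $R$ satisfies
(i), and we fix an $R$-complex $M$ with a semi-injective resolution
$(I,\partial)$. The first claim belongs to the classical theory of
Gabriel dimension; here is a direct proof.

\begin{claim}
  \label{cl:acc}
  The prime ideals of $R$ satisfy the ascending chain condition.
\end{claim}

\begin{proof}
  Suppose that $\fp_0\subsetneq\fp_1\subsetneq\cdots$ is a chain of
  primes. Choose $x_n\in\fp_{n+1}\setminus\fp_n$ and set
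  \begin{equation*}
    \fa_n:=\fp_n+x_n\fp_{n+1}+x_nx_{n+1}\fp_{n+2}+\cdots
    \quad\text{and}\quad y_n:=x_0\cdots x_{n-1}\:,
  \end{equation*}
  with $y_0=1$. Each $\fa_n$ lies in the union of the chain, so it is a
  proper ideal. One has $\fa_n=\fp_n+x_n\fa_{n+1}$ and
  $\fp_n\subseteq\fa_{n+1}$. As $x_n$ is not in the prime ideal
  $\fp_n$, this gives $(\fa_n:x_n)=\fa_{n+1}$, and hence
  $(\fa_0:y_n)=\fa_n$. In particular $\fa_0$ contains no $y_n$.

  Let $\fb\supseteq\fa_0$ be maximal among the ideals that contain no
  $y_n$. By (i), the module $R/\fb$ has a submodule isomorphic to
  $R/\fq$ for some prime $\fq$. By maximality of $\fb$, this submodule
  contains the class of some $y_n$, and then also that of
  $y_{n+1}=x_ny_n$. Both classes are nonzero, so both have annihilator
  $\fq$. However, $x_n$ does not annihilate the first, while it
  annihilates the second because
  $x_n\in\fa_{n+1}=(\fa_0:y_{n+1})$.
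\end{proof}

The next claim is a form of Eklof's lemma \cite[Lemma~1]{ET}.

\begin{claim}
  \label{cl:eklof}
  Let $X$ be an $R$-module and $i$ an integer. If
  $\Ext^i_R(R/\fq,M)=0$ holds for every prime $\fq$ with $X_\fq\ne0$,
  then $\Ext^i_R(X,M)=0$.
\end{claim}

\begin{proof}
  Let $f\colon X\to I^i$ satisfy $\partial f=0$. By Zorn's lemma there
  is a maximal pair $(Y,g)$ consisting of a submodule $Y\subseteq X$
  and a map $g\colon Y\to I^{i-1}$ with $\partial g=f|_Y$. Extend $g$
  to $g'\colon X\to I^{i-1}$; then $f-\partial g'$ induces a cycle in
  $\Hom_R(X/Y,I)$. If $Y\ne X$, then $X/Y$ has a submodule
  $Y'/Y\cong R/\fq$ with $\fq$ prime, and $X_\fq$ is nonzero. The
  restriction of the cycle to $Y'/Y$ is therefore a boundary. That is,
  there is a map $g''\colon Y'\to I^{i-1}$ that vanishes on $Y$ and has
  $\partial g''=(f-\partial g')|_{Y'}$. The pair $(Y',g'|_{Y'}+g'')$
  contradicts maximality. Thus $Y=X$, and $f$ is a boundary.
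\end{proof}

The exact sequence in the next proof is also the one used in
\cite[Section~2]{BGS}.

\begin{claim}
  \label{cl:compare}
  Let $\fp$ be a prime and $i$ an integer. The natural map
  \begin{equation*}
    \Ext^i_R(k(\fp),M)\lra\Ext^i_R(R/\fp,M)
  \end{equation*}
  is surjective if $\Ext^{i+1}_R(R/\fq,M)=0$ for all primes
  $\fq\supsetneq\fp$, and it is injective if $\Ext^{i}_R(R/\fq,M)=0$
  for all primes $\fq\supsetneq\fp$.
\end{claim}

\begin{proof}
  In the exact sequence $0\to R/\fp\to k(\fp)\to X\to 0$, the module
  $X$ satisfies $\fp X=0$ and $X_\fp=0$. Hence $X_\fq\ne0$ implies
  $\fq\supsetneq\fp$. Apply Claim~\ref{cl:eklof} to the terms
  $\Ext^{i+1}_R(X,M)$ and $\Ext^i_R(X,M)$ of the long exact sequence.
\end{proof}

\begin{claim}
  \label{cl:window}
  Let $n$ be an integer. If $\Ext^i_R(k(\fp),M)=0$ holds for all primes
  $\fp$ and $n\le i\le n+\height\fp$, then $\Ext^n_R(X,M)=0$ holds for
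  every $R$-module $X$.
\end{claim}

\begin{proof}
  Let $\mcU$ be the set of primes $\fp$ such that
  $\Ext^i_R(R/\fp,M)\ne0$ for some integer $i$ with
  $n\le i\le n+\height\fp$. By Claim~\ref{cl:eklof} it is enough to
  show that $\mcU$ is empty. If it is not, then by Claim~\ref{cl:acc}
  it has a maximal element $\fp$; let $i$ be a corresponding integer.
  A prime $\fq\supsetneq\fp$ is not in $\mcU$ and satisfies
  $n\le i+1\le n+\height\fq$, so $\Ext^{i+1}_R(R/\fq,M)=0$. By
  Claim~\ref{cl:compare}, the nonzero module $\Ext^i_R(R/\fp,M)$ is now
  a quotient of $\Ext^i_R(k(\fp),M)=0$, which is absurd.
\end{proof}

In view of Baer's criterion, Claim~\ref{cl:window} applied to every
$n>d$ shows that (i) implies (ii). Applied to $n=d+1$, it gives the last
assertion of the theorem. Condition (iii) is a special case of (ii).
For the remaining implication, let $R$ be any commutative ring.

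\begin{claim}
  \label{cl:twoterm}
  Let $\mcY$ be a set of $R$-modules. Let $X$ be a nonzero $R$-module
  such that no nonzero submodule of $X$ embeds in a member of $\mcY$.
  There is a complex $M=0\to I^0\to I^1\to 0$ of injective $R$-modules
  with
  \begin{equation*}
    \Ext^1_R(X,M)\ne0\quad\text{and}\quad \Ext^i_R(Y,M)=0
    \ \text{ for all $Y\in\mcY$ and $i\ge1$}\:.
  \end{equation*}
\end{claim}

\begin{proof}
  Let $I^1$ be an injective module that contains $X$, set
  \begin{equation*}
    P:=\bigoplus_{Y\in\mcY}Y^{(\Hom_R(Y,I^1))}\:,
  \end{equation*}
  and let $I^0$ be the injective envelope of $P$. Extend the evaluation
  map $P\to I^1$ to a map $I^0\to I^1$. The resulting complex $M$ is
  semi-injective. Every map from a module $Y\in\mcY$ to $I^1$ lifts to
  $I^0$, so $\Ext^i_R(Y,M)$ vanishes for $i\ge1$.

  Suppose that $\Ext^1_R(X,M)=0$. The inclusion $X\to I^1$ then lifts
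  to $I^0$, so we may regard $X$ as a submodule of $I^0$, and
  $X\cap P$ is nonzero. Choose a nonzero element $x\in X\cap P$ with as
  few nonzero components as possible. Projection onto one of these
  components is injective on $Rx$, since an element of its kernel has
  fewer nonzero components than $x$. Thus $Rx$ embeds in a member of
  $\mcY$, contrary to the assumption.
\end{proof}

Every nonzero element of $k(\fp)$ has annihilator $\fp$. Therefore, if
$X$ is a nonzero module without associated primes, then
Claim~\ref{cl:twoterm} applies with $\mcY$ the set of residue fields,
and it produces a complex that violates (iii). All the implications in
Theorem~\ref{thm:rings} are now established. \qed

\medskip

We record why condition (i) is equivalent to having Gabriel dimension.
This is classical; see \cite{Ga,Na,Po} for the theory.

\begin{remark}
  \label{rmk:gabriel}
  Over a commutative ring with Gabriel dimension, every nonzero module
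  has an associated prime by \cite[Chapter~5, Theorem~5.16]{Po}.
  Conversely, assume (i) and let $\mcT$ be a proper localizing
  subcategory of the category of $R$-modules. Every module has a
  transfinite filtration whose factors have the form $R/\fp$ with $\fp$
  in its support. By Claim~\ref{cl:acc} there is thus a prime $\fp$
  that is maximal subject to $R/\fp\notin\mcT$, and every proper
  quotient of $R/\fp$ belongs to $\mcT$. Hence $R/\fp$ is simple in the
  quotient by $\mcT$. It follows that the Gabriel filtration exhausts
  the category of modules.
\end{remark}

The range of degrees in Theorem~\ref{thm:rings} is optimal in a strong
sense. For all integers $h\ge0$ and $1\le j\le h+1$, there are a ring
$R$ with Gabriel dimension, a prime $\fm$ of height $h$, and a module
$M$ such that $\Ext^j_R(k(\fm),M)$ is the only nonzero module
$\Ext^i_R(k(\fp),M)$ with $i\ge1$. This settles the case $d=0$, and
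shifts of $M$ settle the others. For $j\le h$ one can take a regular
local ring; see Remark~\ref{rmk:lower}. The next example treats
$j=h+1$.

\begin{example}
  \label{ex:top}
  Let $(A,\fn,k)$ be a complete regular local ring of dimension $h$,
  and let $E$ be the injective envelope of $k$. By Matlis duality the
  trivial extension $S:=A\ltimes E$ is isomorphic to $\Hom_A(S,E)$ as
  an $S$-module, so it is self-injective. Set $I:=S^\bbN$, and let $R$
  be the subring of sequences that are eventually constant with value
  in $A$. The ideal $J:=S^{(\bbN)}$ of $R$ is generated by orthogonal
  idempotents $e_n$ with $Re_n\cong S$. The ring $R/J\cong A$ is the
  localization of $R$ that inverts the elements $1-e_n$. The preimage
  $\fm$ of $\fn$ in $R$ thus has $R_\fm\cong A$.

  A nonzero $R$-module either is annihilated by $J$ or contains a
  nonzero module over some $Re_n$. As $E$ is a square-zero ideal of
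  $S$, in both cases it contains a nonzero module over a noetherian
  quotient of $R$. Hence $R$ satisfies (i).

  The $R$-module $I=\prod_nRe_n$ is injective, and $(0:_IJ)=0$. The
  quotient $I/J$ is a module over $R/J\cong A$. The inclusion
  $A\cong R/J\to I/J$ is a filtered colimit of the split $A$-linear
  diagonal maps $A\to\prod_{m\ge n}S$, so it is pure. It splits because
  $A\cong\Hom_A(E,E)$ is pure-injective. One gets an exact sequence of
  $R$-modules
  \begin{equation*}
    0\lra M\lra I\lra A\lra 0\:.
  \end{equation*}
  If a prime $\fp$ does not contain $J$, then some $e_n$ acts as the
  identity on $k(\fp)$ and as zero on $A$. It follows that
  $\Ext^*_R(k(\fp),A)=0$, and so $\Ext^i_R(k(\fp),M)=0$ for $i\ge1$. If
  $\fp$ contains $J$, then $\Ext^*_R(k(\fp),I)=0$, whence
  \begin{equation*}
    \Ext^i_R(k(\fp),M)\cong\Ext^{i-1}_A(k(\fp),A)
    \cong\Hom_A(\Tor^A_{i-1}(k(\fp),E),E)\:.
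  \end{equation*}
  The last term is zero for $\fp\ne\fm$, as $E$ is supported at $\fn$.
  For $\fp=\fm$, the middle term is nonzero precisely when $i=h+1$.

  Notice that $\dim R=h$ and that $R_\fm$ is regular. Thus neither
  Theorem~\ref{thm:degrees} nor \cite[Theorem~3.1]{CFT} extends to
  rings with Gabriel dimension.
\end{example}

\section{Proof of Theorem~\ref{thm:degrees}}
\label{se:degrees}

In this section $R$ is noetherian. The proof draws on two results about
a noetherian local ring $(A,\fn,k)$, one for each implication.

\begin{Rigidity}
  Let $N$ be an $A$-complex with $\hh^i(N)=0$ for $i>s$. If
  $\Ext^n_A(k,N)=0$ holds for some $n\ge s+\dim A$, then
  $\Ext^i_A(k,N)=0$ holds for all $i>s+\depth A$.

  Indeed, by \cite[Proposition~3.2]{CIM}, vanishing in one degree
  $n\ge\sup\hh^*_\fn(N)$ forces
  $\sup\Ext^*_A(k,N)=\depth A-\width_AN$. One has
  $\sup\hh^*_\fn(N)\le s+\dim A$, and
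  $\width_AN=\inf\Tor^A_*(k,N)$ is at least $-s$.
\end{Rigidity}

\begin{BigCM}
  There is an $A$-module $B$ with $\fn B\ne B$ on which a system of
  parameters for $A$ is a regular sequence. This is due to Hochster
  \cite{Ho} in equal characteristic and to Andr\'e \cite{An} in
  general.
\end{BigCM}

Call an $R$-complex a \emph{counterexample} if it satisfies the
hypotheses in (i) and has injective dimension larger than $d$. The
first claim includes the last assertion of the theorem.

\begin{claim}
  \label{cl:truncate}
  If there is a counterexample, then there is one that is a bounded
  below complex. If $s=0\le d$, then there is one that is a module.
\end{claim}

\begin{proof}
  Let $I$ be a semi-injective resolution of a counterexample $M$, and
  set $e:=\min\{d,s\}$. The hard truncation $I^{\ge e}$ is
  semi-injective, so for every module $X$ there are isomorphisms
  \begin{equation}
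    \label{eq:truncate}
    \Ext^i_R(X,I^{\ge e})\cong\Ext^i_R(X,M)\quad\text{for all $i>e$}\:.
  \end{equation}
  These, with $X=R$, $X=k(\fp)$, and Baer's criterion, show that
  $I^{\ge e}$ is a counterexample. If $s=0\le d$, then its cohomology
  is concentrated in degree $0$.
\end{proof}

The strategy in the next proof, to work at a maximal offending prime,
comes from \cite{CI}. The additional point is that at such a prime the
global Ext modules agree with the local ones, so that rigidity can be
applied over $R_\fp$ to $M_\fp$.

\begin{claim}
  \label{cl:sufficient}
  Condition (ii) implies condition (i).
\end{claim}

\begin{proof}
  Assume (ii), and suppose that $M$ is a bounded below counterexample.
  By Baer's criterion and Claim~\ref{cl:eklof} there is a prime $\fp$
  with $\Ext^i_R(R/\fp,M)\ne0$ for some $i>d$; choose it maximal with
  this property. For every $i>d$ one then has
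  \begin{equation}
    \label{eq:local}
    \begin{aligned}
      \Ext^i_R(k(\fp),M)&\cong\Ext^i_R(R/\fp,M)\\
      &\cong\Ext^i_R(R/\fp,M)_\fp\\
      &\cong\Ext^i_{R_\fp}(k(\fp),M_\fp)\:.
    \end{aligned}
  \end{equation}
  The first isomorphism comes from Claim~\ref{cl:compare}. It shows
  that the elements outside $\fp$ act invertibly on
  $\Ext^i_R(R/\fp,M)$, which gives the second. The third holds because
  $M$ is bounded below and $R/\fp$ has a resolution by finitely
  generated free modules.

  The modules in \eqref{eq:local} vanish for $i\in T_\fp$, in
  particular for $d<i\le s+\depth R_\fp$. The last of them also
  vanishes for $i>s+\depth R_\fp$. If $R_\fp$ is regular, this is
  because $k(\fp)$ has projective dimension $\depth R_\fp$ over
  $R_\fp$. Otherwise $T_\fp$ contains an integer $n\ge s+\dim R_\fp$,
  and local rigidity applies to $M_\fp$. Thus $\Ext^i_R(R/\fp,M)=0$
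  holds for all $i>d$, contrary to the choice of $\fp$.
\end{proof}

For the converse, fix a prime $\fp$. Set $A:=R_\fp$, with maximal ideal
$\fn$, residue field $k=k(\fp)$, and dimension $h$. Let $C$ be the
\v{C}ech complex on a system of parameters for $A$, and let $E$ be the
injective envelope of $k$ over $A$. For an $A$-module $N$ consider the
$R$-complex
\begin{equation*}
  D(N):=\Hom_A(C\otimes_AN,E)\:.
\end{equation*}
It has $\hh^{-i}(D(N))\cong\Hom_A(\hh^i_\fn(N),E)$ for all $i$. This is
the Matlis dual of a construction used in \cite[Example~4.2]{CIM}.

\begin{claim}
  \label{cl:dual}
  One has $\Ext^*_R(k(\fq),D(N))=0$ for every prime $\fq\ne\fp$, and
  \begin{equation*}
    \Ext^i_R(k,D(N))\cong\Hom_A(\Tor^A_i(k,N),E)
    \quad\text{for all $i$}\:.
  \end{equation*}
\end{claim}

\begin{proof}
  As $C$ is a bounded complex of flat modules over both $R$ and $A$,
  adjunction gives
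  \begin{equation*}
    \RHom_R(k(\fq),D(N))\simeq
    \Hom_A((k(\fq)\otimes_RC)\lotimes_AN,E)\:.
  \end{equation*}
  The complex $k(\fq)\otimes_RC$ is zero if $\fq\not\subseteq\fp$. It
  is acyclic if $\fq\subsetneq\fp$, for then one of the parameters is
  invertible in $k(\fq)$. It is $k$ if $\fq=\fp$.
\end{proof}

\begin{claim}
  \label{cl:necessary}
  If $T_\fp$ does not have the properties in (ii), then there is a
  counterexample.
\end{claim}

\begin{proof}
  Assume first that $T_\fp$ omits an integer $j$ with
  $d<j\le s+\depth A$, and set $M:=\Sigma^{-j}D(A)$. The module
  $\hh^i(M)$ is dual to $\hh^{j-i}_\fn(A)$, so it is zero for $i>s$. By
  Claim~\ref{cl:dual}, the module $\Ext^i_R(k(\fq),M)$ is nonzero
  precisely when $(\fq,i)=(\fp,j)$. Thus $M$ is a counterexample.

  Assume now that $A$ is not regular and that all elements of $T_\fp$
  are smaller than $s+h$. If $s+h\le d$, then $T_\fp$ is empty, and
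  $\Sigma^{-s}k$ is a counterexample. Indeed, for $\fq\ne\fp$ some
  element of $R$ acts as zero on one of $k(\fq)$ and $k$ and invertibly
  on the other, so $\Ext^*_R(k(\fq),k)=0$. On the other hand,
  $\Ext^i_R(k,k)\cong\Ext^i_A(k,k)$ is nonzero for all $i\ge0$.

  If $s+h>d$, let $B$ be a big Cohen--Macaulay $A$-module and set
  $M:=\Sigma^{-s-h}D(B)$. Since $\hh^i_\fn(B)=0$ for $i<h$, one has
  $\hh^i(M)=0$ for $i>s$. By Claim~\ref{cl:dual}, the module
  $\Ext^i_R(k(\fq),M)$ is zero if $\fq\ne\fp$ or $i<s+h$, while
  \begin{equation*}
    \Ext^{s+h}_R(k,M)\cong\Hom_A(B/\fn B,E)\ne0\:.
  \end{equation*}
  Again $M$ is a counterexample.
\end{proof}

Claims~\ref{cl:truncate}, \ref{cl:sufficient}, and \ref{cl:necessary}
together prove Theorem~\ref{thm:degrees}. \qed

\begin{remark}
  \label{rmk:lower}
  Let $1\le j\le\depth R_\fp$. The complex $\Sigma^{-j}D(R_\fp)$ has no
  cohomology in positive degrees. Truncating as in \eqref{eq:truncate},
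  with $e=0$, one gets a module $M$ such that $\Ext^j_R(k(\fp),M)$ is
  the only nonzero module $\Ext^i_R(k(\fq),M)$ with $i\ge1$.
\end{remark}

The next remark and example show how Theorem~\ref{thm:degrees} compares
with the test in a single degree.

\begin{remark}
  \label{rmk:single}
  For the sets $T_\fp=\{d+1\}$, condition (ii) amounts to
  $d+1\ge s+\dim R$. This recovers \cite[Theorem~3.1]{CFT}. The bound
  is shown there to be sharp for Cohen--Macaulay local rings that are
  not Gorenstein; it now follows that it is sharp for every nonzero
  noetherian ring. For instance, vanishing of $\Ext^1_R(k(\fp),-)$ for
  all $\fp$ detects injectivity of modules if and only if $\dim R\le1$.
\end{remark}

\begin{example}
  Let $k$ be a field and $R:=k[[x,y,z]]/(x^2,xy,xz)$. This local ring
  has depth $0$ and dimension $2$, and it is regular on the punctured
  spectrum. An $R$-module $M$ is therefore injective if
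  $\Ext^1_R(k(\fp),M)=0$ holds for the primes of height one and
  $\Ext^n_R(k,M)=0$ holds for a single $n\ge2$. One need not look at
  $\Ext^1_R(k,M)$ or at the minimal prime.
\end{example}

\section{Applications}
\label{se:applications}

The first application of Theorem~\ref{thm:rings} extends
\cite[Corollary~3.1]{CI} beyond noetherian rings, by the argument given
there. The non-noetherian results in \cite[Section~4]{CI} concern
algebras and require bounds on the projective dimension of flat
modules; no such bounds are needed here.

\begin{corollary}
  \label{cor:descent}
  Let $R$ be a commutative ring with Gabriel dimension and $F$ a
  faithfully flat $R$-module. Every $R$-complex $M$ satisfies
  \begin{equation*}
    \injdim_R\RHom_R(F,M)=\injdim_RM\:.
  \end{equation*}
  In particular, a module $M$ is injective if $\Hom_R(F,M)$ is
  injective and $\Ext^i_R(F,M)$ vanishes for all $i\ge1$.
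\end{corollary}

\begin{proof}
  The $k(\fp)$-vector space $F\otimes_Rk(\fp)$ is nonzero for each
  prime $\fp$. Hence
  \begin{equation*}
    \Ext^i_R(k(\fp),\RHom_R(F,M))\cong\Ext^i_R(F\otimes_Rk(\fp),M)
  \end{equation*}
  is a nonempty product of copies of $\Ext^i_R(k(\fp),M)$. The test in
  Theorem~\ref{thm:rings}(ii) thus gives the same answer for both
  complexes.
\end{proof}

Balchin, G\'omez, and Stevenson \cite{BGS} ask whether a ring whose
residue fields generate the derived category, as a localizing
subcategory, must have Gabriel dimension. They prove this for rings of
Krull dimension zero, and the example in \cite{ST} shows that it fails
in general. We show that an infinite ascending chain of primes is the
only obstruction.

Call a proper ideal $\fa$ \emph{exceptional} if $(\fa:\fp)=\fa$ holds
for every prime $\fp\supseteq\fa$. In that case $R/\fa$ has no
associated primes. If $R$ has no exceptional ideals, then every nonzero
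element $x$ of an $R$-module has the following property.
\begin{equation}
  \label{eq:star}
  \text{Some prime $\fq\supseteq\ann x$ annihilates a nonzero element
    of $Rx$.}
\end{equation}

\begin{lemma}
  \label{lem:exceptional}
  Let $R$ be a commutative ring.
  \begin{enumerate}[\quad\rm(a)]
  \item Let $\fa$ be an exceptional ideal and $E$ the injective
    envelope of $R/\fa$ over $R/\fa$. For every ideal
    $\fb\supseteq\fa$ and every prime $\fp$ one has
    $\Ext^*_R(k(\fp),(0:_E\fb))=0$.
  \item If $R$ has no exceptional ideals and its primes satisfy the
    ascending chain condition, then $R$ has Gabriel dimension.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) As $(0:_E\fb)\cong\Hom_{R/\fa}(R/\fb,E)$, adjunction gives
  \begin{equation*}
    \Ext^i_R(k(\fp),(0:_E\fb))\cong
    \Hom_{R/\fa}(\Tor^R_i(k(\fp),R/\fb),E)\:.
  \end{equation*}
  The Tor module is a $k(\fp)$-vector space annihilated by $\fa$, so it
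  is zero unless $\fp\supseteq\fa$. If $\fp\supseteq\fa$, then
  $(0:_E\fp)$ meets $R/\fa$ in $(\fa:\fp)/\fa=0$. Hence $(0:_E\fp)=0$,
  and the right-hand side vanishes in this case too.

  (b) Let $X$ be a nonzero module. By \eqref{eq:star} there are primes
  that annihilate a nonzero element of $X$. Let $\fp$ be maximal among
  them, and let $x\ne0$ be an element with $\fp x=0$. The prime $\fq$
  that \eqref{eq:star} provides for $x$ satisfies
  $\fp\subseteq\ann x\subseteq\fq$, and maximality forces $\fq=\fp$.
  Thus $\fp=\ann x$ is associated to $X$.
\end{proof}

\begin{corollary}
  \label{cor:generation}
  A commutative ring has Gabriel dimension if and only if its residue
  fields generate its derived category and its prime ideals satisfy the
  ascending chain condition. In particular, for rings of finite Krull
  dimension, generation by the residue fields is equivalent to the
  conditions in Theorem~{\rm\ref{thm:rings}}.
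\end{corollary}

\begin{proof}
  The ``only if'' follows from \cite[Theorem~2.1]{BGS} and
  Claim~\ref{cl:acc}. For the converse, suppose that $\fa$ is an
  exceptional ideal, and let $E$ be as in
  Lemma~\ref{lem:exceptional}(a). The complexes $X$ with
  $\Ext^*_R(X,E)=0$ form a localizing subcategory. It contains the
  residue fields and hence $R$, which is absurd as $E\ne0$. Thus
  Lemma~\ref{lem:exceptional}(b) applies.
\end{proof}

\section{The test for modules}
\label{se:modules}

The complex that witnesses failure of the test in
Section~\ref{se:rings} may have cohomology in two degrees. We now ask
when a module can serve instead. Say that $R$ \emph{passes the module
test} if every $R$-module $M$ with $\Ext^i_R(k(\fp),M)=0$ for all
primes $\fp$ and all $i\ge1$ is injective.

\begin{theorem}
  \label{thm:modules}
  Let $R$ be a commutative ring that is reduced or whose prime ideals
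  satisfy the ascending chain condition. It passes the module test if
  and only if it has Gabriel dimension.
\end{theorem}

The ``if'' is part of Theorem~\ref{thm:rings}. In the next three claims
$R$ is any commutative ring that passes the module test.

\begin{claim}
  \label{cl:ideal}
  A nonzero $R$-module $X$ without associated primes has a submodule
  isomorphic to a nonzero ideal of $R$.
\end{claim}

\begin{proof}
  Otherwise Claim~\ref{cl:twoterm} applies to the set $\mcY$ consisting
  of $R$ and the residue fields. The resulting complex $M$ has
  $\hh^1(M)=\Ext^1_R(R,M)=0$, so it is quasi-isomorphic to the module
  $\hh^0(M)$. That module is injective by the module test, which
  contradicts $\Ext^1_R(X,M)\ne0$.
\end{proof}

\begin{claim}
  \label{cl:radical}
  Every exceptional ideal $\fa$ is radical and is not essential in $R$.
\end{claim}

\begin{proof}
  Let $E$ be as in Lemma~\ref{lem:exceptional}(a). By that lemma and
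  the module test, the $R$-modules $E$ and $(0:_Ex)$, for $x\in R$, are
  injective. If $x^2$ is in $\fa$, then $x^2E=0$, so $(0:_Ex)$ is
  essential in $E$. Being injective, it equals $E$, and hence $x$ is in
  $\fa$. Thus $\fa$ is radical.

  By Claim~\ref{cl:ideal}, some nonzero ideal $\fc$ embeds in
  $R/\fa\subseteq E$. The embedding extends to a map $R\to E$, whose
  kernel contains $\fa$. Hence $\fa\cap\fc=0$.
\end{proof}

\begin{claim}
  \label{cl:none}
  There are no exceptional ideals in $R$.
\end{claim}

\begin{proof}
  Suppose that $\fa$ is exceptional. We choose elements
  $x_\sigma\notin\fa$, indexed by the finite words $\sigma$ in the
  letters $0$ and $1$, starting with $x_\varnothing=1$. Given
  $x_\sigma$, the proper ideal $(\fa:x_\sigma)$ is not prime, so there
  are $u$ and $v$ with $x_\sigma u\notin\fa$, $x_\sigma v\notin\fa$,
  and $x_\sigma uv\in\fa$. Set $u_\sigma:=x_\sigma u$ and
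  $v_\sigma:=v$, and
  \begin{equation*}
    x_{\sigma0}:=x_\sigma u_\sigma\quad\text{and}\quad
    x_{\sigma1}:=x_\sigma v_\sigma\:.
  \end{equation*}
  These elements are not in $\fa$, since $\fa$ is radical, and
  $u_\sigma v_\sigma$ is in $\fa$. It follows that $x_\sigma x_\tau$ is
  in $\fa$ whenever neither of $\sigma$ and $\tau$ is a prefix of the
  other.

  Let $W$ be either the set of all words or the set $W'$ of words that
  do not contain $11$. In both cases $\sigma\in W$ implies
  $\sigma00\in W$ and $\sigma01\in W$. We first show that an ideal
  $\fb\supseteq\fa$ is exceptional if it is maximal among the ideals
  that contain no $x_\sigma$ with $\sigma\in W$. Suppose that
  $(\fb:\fp)\ne\fb$ for a prime $\fp\supseteq\fb$. By maximality one
  has $x_\sigma\fp\subseteq\fb$ for some $\sigma\in W$. As $\fp$
  contains $u_{\sigma0}$ or $v_{\sigma0}$, the ideal $\fb$ contains
  $x_{\sigma00}$ or $x_{\sigma01}$, a contradiction.

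  Choose such an ideal $\fb$ for the set of all words. It is radical by
  Claim~\ref{cl:radical}. Set
  \begin{equation*}
    \fc:=\fb+(x_\rho\mid\rho\notin W')\:.
  \end{equation*}
  This ideal is essential in $R$. Indeed, for $r\notin\fb$ the ideal
  $\fb+(r)$ contains some $x_\sigma$, and hence $x_{\sigma11}$. Write
  $x_{\sigma11}=b+tr$ with $b\in\fb$; then $tr$ is a nonzero element
  of~$\fc$.

  Moreover, $\fc$ contains no $x_\sigma$ with $\sigma\in W'$. Suppose
  that $x_\sigma$ is in $\fb+(x_{\rho_1},\dots,x_{\rho_m})$ with
  $\rho_l\notin W'$. Append zeros to $\sigma$ to get a word
  $\tau\in W'$ that is longer than each $\rho_l$. Neither of $\tau$ and
  $\rho_l$ is a prefix of the other, so $x_\tau x_\sigma$ is in $\fb$.
  Then so is $x_\tau^2$, and hence $x_\tau$, contrary to the choice of
  $\fb$.

  Finally, enlarge $\fc$ to an ideal that is maximal among those
  containing no $x_\sigma$ with $\sigma\in W'$. This ideal is
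  exceptional and essential, which Claim~\ref{cl:radical} rules out.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:modules}}]
  Assume that $R$ passes the module test. If its primes satisfy the
  ascending chain condition, then Claim~\ref{cl:none} and
  Lemma~\ref{lem:exceptional}(b) give the conclusion.

  Let $R$ be reduced, and suppose that $X$ is a nonzero module without
  associated primes. By Claim~\ref{cl:none} we may use \eqref{eq:star}.
  It yields a prime $\fp$ and an element $x\ne0$ in $X$ with
  $\fp\subseteq\ann x$, and this inclusion is strict. A second use of
  \eqref{eq:star} yields a prime $\fq\supsetneq\fp$ and an element
  $y\ne0$ in $X$ with $\fq y=0$. By Claim~\ref{cl:ideal} some nonzero
  ideal $\fc$ embeds in $Ry$, so $\fq\fc=0$. As $\fq$ is not contained
  in $\fp$, one has $\fc\subseteq\fp\subseteq\fq$, and therefore
  $\fc^2=0$. This is impossible in a reduced ring.
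\end{proof}

It follows that an arbitrary commutative ring $R$ has Gabriel dimension
if and only if both $R$ and $R_{\mathrm{red}}$ pass the module test.
Indeed, the test for $R_{\mathrm{red}}$ gives the chain condition on
primes by Claim~\ref{cl:acc}, and Gabriel dimension passes to quotient
rings. The test for $R$ alone is not enough, as the last example shows.
It is built from a valuation domain without Gabriel dimension; compare
\cite{ST}.

\begin{example}
  \label{ex:valuation}
  Let $V$ be a valuation domain with value group $\bbZ^\bbN$, ordered
  lexicographically. For $n\ge0$ let $\fp_n$ consist of $0$ and the
  elements whose value has a nonzero entry among its first $n$ entries.
  The primes of $V$ are $0=\fp_0\subsetneq\fp_1\subsetneq\cdots$ and
  their union $\fm$. The ring $V_n:=V_{\fp_{n+1}}/\fp_n$ is a discrete
  valuation ring with field of fractions $k(\fp_n)$, residue field
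  $k(\fp_{n+1})$, and maximal ideal $\fp_{n+1}/\fp_n\cong V_n$.

  Every nonzero ideal of $V$ has the form $zV$ or $z\fq$ with $z\in V$
  and $\fq$ a nonzero prime. To see this, minimize the entries of the
  values of its elements one after another, to get $a_0,a_1,\dots$. If
  the process stops because the entry following $a_{n-1}$ is unbounded
  below, then the ideal is $z\fp_n$, where $z$ has value
  $(a_0,\dots,a_{n-2},a_{n-1}-1,0,0,\dots)$. Otherwise it is $zV$ or
  $z\fm$, where $z$ has value $(a_0,a_1,\dots)$.

  Choose $x\in V$ of value $(1,0,0,\dots)$ and set $R:=V/xV$. The
  primes of $R$ correspond to the nonzero primes of $V$, so $R$ does
  not have Gabriel dimension, by Claim~\ref{cl:acc}. We show that it
  passes the module test.

  Let $M$ be an $R$-module, and let $\mcC$ be the class of $R$-modules
  $X$ with $\Ext^i_R(X,M)=0$ for all $i\ge1$. Assume that $\mcC$
  contains the residue fields of $R$. This class is closed under
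  kernels of surjections and, by \cite[Lemma~1]{ET}, under transfinite
  extensions. For $n\ge1$ the module $k(\fp_n)/V_n$ is filtered by
  copies of $k(\fp_{n+1})$, so $V_n$ is in $\mcC$. The module $V/\fp_n$
  is filtered by the $V_j$ with $j\ge n$, followed by $k(\fm)$. Hence
  $V/\fq$ is in $\mcC$ for every nonzero prime $\fq$ of $V$. As $R$ is
  in $\mcC$, so is the kernel of $R\to V/\fp_1$, which is
  \begin{equation*}
    \fp_1/xV=xV_{\fp_1}/xV\cong V_{\fp_1}/V\:.
  \end{equation*}

  Let $z\in V$ divide $x$. If $z\notin\fp_1$, then multiplication by
  $z$ on $V_{\fp_1}/V$ is surjective with kernel isomorphic to $V/zV$.
  If $z\in\fp_1$, then $\fp_1=zV_{\fp_1}$, so $V/zV$ has the submodule
  $\fp_1/zV\cong V_{\fp_1}/V$ with quotient $V/\fp_1$. In both cases
  $V/zV$ is in $\mcC$. Finally, if $\fq$ is a nonzero prime and
  $x\in z\fq$, then the exact sequence
  \begin{equation*}
    0\lra V/\fq\lra V/z\fq\lra V/zV\lra0
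  \end{equation*}
  shows that $V/z\fq$ is in $\mcC$. Thus $\mcC$ contains every cyclic
  $R$-module, and $M$ is injective.
\end{example}

We have no ring-theoretic description of all the rings that pass the
module test, nor of all the rings whose residue fields generate the
derived category. By Theorem~\ref{thm:modules} and
Corollary~\ref{cor:generation}, both questions remain open only for
rings with an infinite ascending chain of primes.

\end{document}
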